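\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\af}{\mathrm{af}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\q}{\mathrm{qSchubert}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Total positivity, Schubert positivity, and the Toda flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected complex algebraic group, and let $X$ be the centralizer of a principal nilpotent $f$ in the Langlands dual group. Lam and Rietsch proved that total positivity, affine Schubert positivity and Mirkovi\'c--Vilonen positivity agree on $X$, and they parametrized the totally nonnegative part of $X$ by an orthant.

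We give a short proof of both theorems, uniform in the Lie type, by following the curves $t\mapsto x\exp(tf)$. Along these curves the normalized Schubert classes satisfy a triangular system of differential equations, whose signs give the first theorem. The simplest equations of the system form the Toda lattice, and the second theorem follows because the squared distance between two Toda trajectories is convex.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group of rank $n$, and let $X\subset G^\vee$ be the centralizer of a standard principal nilpotent $f$. By work of Ginzburg \cite{Gin} and Peterson \cite{Pet}, the regular functions on $X$ are the homology classes of the affine Grassmannian $\Gr_G$. A real point of $X$ can therefore be called positive for three reasons: it is totally positive in the sense of Lusztig, all affine Schubert classes are positive on it, or all classes of Mirkovi\'c--Vilonen (MV) cycles are positive on it.

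Lam and Rietsch \cite{LR} proved two theorems about this situation. The first (Theorem~\ref{t:three} below) says that the three conditions are equivalent. The second (Theorem~\ref{t:param}) says that the totally nonnegative part $X_{\ge0}$ is homeomorphic to $\R^n_{\ge0}$, and that each of its strata is parametrized by the quantum parameters of a flag variety $G/P$. Both extend results of Rietsch \cite{Rie03} in type $A$. The aim of this paper is to prove the two theorems in full by a simpler method.

The proof in \cite{LR} has two main parts. One passes from MV-positivity to total positivity through the criterion of Berenstein and Zelevinsky \cite{BZ}, which is adapted to adjoint groups one type at a time, with a computer check in type $E_7$. The other constructs Schubert positive points as Perron--Frobenius eigenvectors in $qH^*(G/P)$, using the positivity of Gromov--Witten invariants and a nonvanishing theorem of Fulton and Woodward. Chow's later exposition of the passage from Schubert positivity to total positivity \cite[Appendix~D]{ChowG} also goes through \cite{BZ}. Mirror symmetry gives another proof of the parametrization in type $A$ \cite{Rie06}, and gives the existence of totally positive points with prescribed quantum parameters in all types \cite{Rie12}.

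Our strategy is to compare all three notions with a fourth:
\begin{center}
\emph{the ray $x(t)=x\exp(tf)$, $t\ge0$, stays in the open Bruhat cell.}
\end{center}
The key step is to differentiate the affine Schubert classes along this ray, after dividing them by translation classes. The Chevalley formula shows that each derivative is a \emph{negative} combination of earlier such quotients (Proposition~\ref{p:ode}). The quotients tend to zero as $t\to\infty$, so by induction they are positive. The first equations of this system say that the corner minors of $x(t)$ solve the Toda lattice. The squared distance between two solutions is convex in $t$ and vanishes at infinity, so the minors of $x$ determine $x$. The same computation gives \'etaleness, and the rest is point-set topology.

Thus we need no criterion for total positivity, no case analysis, no Perron--Frobenius theory and no property of the quantum product. Quantum cohomology enters only through the definitions of the functions named in the theorems. Sections~\ref{s:prelim}--\ref{s:Pet} state the background that we use, Section~\ref{s:main} states the theorems, and the proofs occupy Sections~\ref{s:ode}--\ref{s:last}.

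Several ingredients have earlier sources. The solution of the Toda lattice by minors is Kostant's \cite{Kos79,Kos96}. The orders of vanishing in Lemma~\ref{l:order} go back to Flaschka and Haine \cite{FH}; see \cite{CK} for the nilpotent case. Gekhtman and Shapiro \cite{GS} related the absence of blow-ups in real Toda flows to total positivity. The Bruhat covers used in Proposition~\ref{p:ode} were found by Lam and Shimozono \cite[\S4]{LS}, and hyperplane sections of MV cycles are used in \cite{MV,BKK}. Convexity of a squared distance is a standard device for proving uniqueness, and convexity of a different function, the superpotential, is used in \cite{Rie06}. From \cite{Rie03,LR} we keep the use of the scaling action and the semigroup property, and from \cite{LR} the appeal to the theorem of Kumar and Nori. What is new here, to our knowledge, is the use of equation \eqref{e:ode} to prove positivity and of the boundary value problem in Section~\ref{s:unique} to obtain the parametrization.

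\section{Preliminaries and notation}\label{s:prelim}

Fix a maximal torus $T$ in a Borel subgroup $B=B^+$ of $G$, with unipotent radical $U^+$. We write $R_+$ for the positive roots, $\al_i,\omega_i$ ($i\in I=\{1,\dots,n\}$) for the simple roots and fundamental weights, $\omega_i^\vee$ for the fundamental coweights, and $Q^\vee$ for the coroot lattice. Put $\rho=\sum\omega_i$ and $\height\la=\ip{\rho,\la}$. The Weyl group $W$ has simple reflections $s_i$, reflections $r_\al$, length function $\ell$ and longest element $w_0$. Let $(\,,)$ be the $W$-invariant inner product on the real span of the roots for which long roots have squared length $2$, and set
\[
c_\al=2/(\al,\al),\qquad c_i=c_{\al_i}.
\]
A parabolic subgroup $P\supseteq B$ has a Levi subgroup with simple roots indexed by $I_P\subseteq I$, and Weyl group $W_P$ with longest element $w_P$. We put $I^P=I\setminus I_P$ and $k=|I^P|$.

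\subsection{The centralizer}
The dual group $G^\vee$ is adjoint and split over $\R$. It has opposite Borel subgroups $B^\vee_\pm$ with unipotent radicals $U^\vee_\pm$, and Chevalley generators $e_i^\vee,f_i^\vee$. Let $X$ be the centralizer in $G^\vee$ of
\[
f=\sum_{i\in I}c_if_i^\vee .
\]
The invariant form identifies $f$ with the functional $F=\sum(e_i^\vee)^*$ of \cite{LR}. The group $X$ is an $n$-dimensional abelian subgroup of $U^\vee_-$, and we identify $X(\R)$ with $\R^n$ by the exponential map. For $x\in X$ and $g\in\OO(X)$ put
\[
x(t)=x\exp(tf),\qquad (\partial g)(x)=\frac{d}{dt}\Big|_{t=0}g(x(t)).
\]
The \emph{scaling action} $s\cdot x=s^{-\rho}xs^{\rho}$ has positive weights on $\Lie X$ and multiplies $f$ by $s$. It grades $\OO(X)$, and $\partial$ lowers degrees by one. So if $g$ is homogeneous of degree $d$, then
\begin{equation}\label{e:taylor}
g(x(t))=\sum_{j=0}^d\frac{t^j}{j!}(\partial^jg)(x)=g(\exp f)\,t^d+O(t^{d-1}).
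\end{equation}
Note that the coefficient of $t^d$ does not depend on $x$.

\subsection{Corner minors}
For a dominant coweight $\la$, let $V^\la$ be the irreducible $\mathfrak g^\vee$-module of lowest weight $-\la$, with highest weight vector $v^+$. Its \emph{corner coefficient}, defined up to a scalar, is the function on $U^\vee_-$ that sends $x$ to the lowest weight coordinate of $xv^+$. Let $\Delta_i$ be the corner coefficient of $V^{\omega_i^\vee}$, to be normalized in Section~\ref{s:hom}. It is homogeneous of positive degree. We set
\[
\Delta=(\Delta_1,\dots,\Delta_n),\qquad \Delta^\la=\prod_{i\in I}\Delta_i^{\ip{\al_i,\la}}\quad(\la\in Q^\vee).
\]
For dominant $\la$ the function $\Delta^\la$ is the corner coefficient of $V^\la$. If $x\in B^\vee_+\dot wB^\vee_+$, then
\begin{equation}\label{e:cell}
\Delta_i(x)\ne0\iff ww_0\,\omega_i^\vee=\omega_i^\vee .
\end{equation}

\section{Total positivity}\label{s:TP}

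Let $U_{\ge0}\subset U^\vee_-(\R)$ be the semigroup generated by the elements $\exp(af_i^\vee)$ with $a\ge0$, and let $U_{>0}=U_{\ge0}\cap B^\vee_+\dot w_0B^\vee_+$. Both sets are stable under scaling by $s>0$. We use the following basic facts \cite[\S\S2, 4 and Proposition~5.9]{Lus}.
\begin{enumerate}
\item[(L1)] In $U^\vee_-(\R)$, the set $U_{\ge0}$ is closed and the set $U_{>0}$ is open.
\item[(L2)] $U_{\ge0}U_{>0}\subseteq U_{>0}$.
\item[(L3)] $\exp(\sum a_if_i^\vee)\in U_{>0}$ when all $a_i>0$.
\end{enumerate}

\section{The affine Grassmannian}

Let $\Gr_G=G(\C((z)))/G(\C[[z]])$. Its torus fixed points are the $z^\mu$, $\mu\in Q^\vee$. Let $h\in H^2(\Gr_G)$ be the first Chern class of the ample generator of its Picard group.

\subsection{Schubert varieties}
Let $\xi_\mu\in H_*(\Gr_G)$ be the class of the closure $Z_\mu$ of the orbit of $z^\mu$ under the Iwahori subgroup attached to $B^+$. These \emph{affine Schubert classes} form a basis. Each $\mu\in Q^\vee$ can be written uniquely as $w\la$, with $\la$ dominant and $w$ minimal in its coset modulo the stabilizer of $\la$. The class $\xi_{w\la}$ is the one denoted $\xi_{wt_{-\la}}$ in \cite{LR,LS}. For such $w,\la$ and any dominant $\nu\in Q^\vee$, we have \cite[Lemma~3.3 and \S9]{LS}
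\begin{equation}\label{e:fact}
\dim Z_{w\la}=2\height\la-\ell(w),\qquad \xi_{w\la}\,\xi_\nu=\xi_{w(\la+\nu)} .
\end{equation}
For dominant $\la$, the variety $Z_\la$ is the closure of the $G(\C[[z]])$-orbit of $z^\la$.

Inclusion of Schubert varieties is the Bruhat order on $Q^\vee$. Any two points of a string $\mu+\Z\beta^\vee$, $\beta\in R_+$, are exchanged by an affine reflection. The smaller one lies on the same side of the wall as the base alcove, which here is given by $-1<\beta<0$ for all $\beta\in R_+$. Hence
\begin{equation}\label{e:string}
\text{the string $\mu+\Z\beta^\vee$ is totally ordered by the value of }\big|\ip{\beta,\,\cdot\,}+\tfrac12\big| .
\end{equation}
The Chevalley formula for Kac--Moody flag varieties \cite[Chapter~11]{Kum} reads in this notation
\begin{equation}\label{e:chev}
h\cap\xi_\mu=\sum |j|\,c_\beta\;\xi_{\mu-j\beta^\vee},
\end{equation}
where the sum is over $\beta\in R_+$ and $j\in\Z$ such that $Z_{\mu-j\beta^\vee}$ is a divisor in $Z_\mu$. We also use the theorem of Kumar and Nori \cite{KN}:
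\begin{enumerate}
\item[(KN)] The class of an irreducible projective subvariety of $\Gr_G$ is a nonzero, nonnegative linear combination of the $\xi_\mu$.
\end{enumerate}

\subsection{Mirkovi\'c--Vilonen cycles}
Let $S_\nu=U^+(\C((z)))\,z^\nu$. An \emph{MV cycle} is the closure of an irreducible component of $S_\nu\cap Z_\la$, where $\la,\nu\in Q^\vee$ and $\la$ is dominant. For example, $Z_\la$ is an MV cycle, with $\nu=\la$. We need two facts \cite[Proposition~3.1 and Theorem~3.2]{MV}.
\begin{enumerate}
\item[(MV1)] The boundary $\overline{S_\nu}\setminus S_\nu$ is the union of the $S_\eta$ with $\eta<\nu$ in dominance order. It is cut out of $\overline{S_\nu}$ by a hyperplane, in a projective embedding whose hyperplane class is a positive multiple of $h$.
\item[(MV2)] If $S_\nu\cap Z_\la$ is nonempty, it has pure dimension $\height(\la+\nu)$.
\end{enumerate}

\subsection{Homology classes as functions}\label{s:hom}

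\begin{thm}[Ginzburg \cite{Gin}, Peterson \cite{Pet}; see Yun--Zhu \cite{YZ}]\label{t:GP}
There is a Hopf algebra isomorphism $H_*(\Gr_G)\cong\OO(X)$, defined over $\R$, which takes $H_{2d}$ to the functions of degree $d$. The dual isomorphism $H^*(\Gr_G)\cong U(\Lie X)$ takes $h$ to $f$. For dominant $\la$, the function $\xi_\la$ is a nonzero multiple of the corner coefficient of $V^\la$.
\end{thm}

The last two statements are part of the construction. The isomorphism comes from the action of $H^*(\Gr_G)$ on the modules $IH^*(Z_\la)$. The nilpotent is the action of $h$, and pairing with $[Z_\la]$ is the matrix coefficient between the bottom and top degrees. We have composed the isomorphism of \cite{YZ} with the automorphism exchanging $e_i^\vee$ and $f_i^\vee$. Changing it by a positive scaling, or by the diagram automorphism $-w_0$, does not affect any notion of positivity below.

From now on homology classes are functions on $X$. Since $h$ corresponds to $f$, we have
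\[
\partial\xi=h\cap\xi .
\]
If $C\subset\Gr_G$ is a subvariety of dimension $d$, then $[C](\exp f)=\ip{h^d,[C]}/d!>0$, because $h$ is ample. In particular $\Delta_i(\exp f)\ne0$, and we choose the signs so that $\Delta_i(\exp f)>0$. For dominant $\la$ the constants $\xi_\la/\Delta^\la$ are then positive, and by \eqref{e:fact} they are multiplicative in $\la$. So we can rescale the $\Delta_i$ by positive numbers to arrange that $\xi_\la=\Delta^\la$.

For $w\in W$ define the rational function
\[
\si_w=\xi_{w\nu}/\xi_\nu\qquad(\nu\in Q^\vee\text{ regular dominant}).
\]
By \eqref{e:fact} it does not depend on $\nu$, it has degree $-\ell(w)$, and every affine Schubert class has the form
\begin{equation}\label{e:xi}
\xi_{w\la}=\Delta^\la\,\si_w\qquad(\la\text{ dominant, $w$ minimal}).
\end{equation}

\section{Peterson's theory}\label{s:Pet}

Let $X_P$ be the scheme-theoretic intersection $X\cap B^\vee_+\dot w_P\dot w_0B^\vee_+$. Peterson showed that every point of $X$ lies in exactly one $X_P$. (If $x=b_1\dot wb_2$ centralizes $f$, then comparing $\mathrm{Ad}(b_1^{-1})f$ with $\mathrm{Ad}(\dot wb_2)f$ shows that $w$ sends each simple root to a simple or negative root. Such a $w$ has the form $w_Pw_0$; see \cite[Lemma~2.2]{Rie01}.) By \eqref{e:cell},
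\begin{equation}\label{e:pattern}
x\in X_P(\C)\iff\{i\mid\Delta_i(x)\ne0\}=I^P .
\end{equation}
In particular $X_B$ is the open subset of $X$ on which no $\Delta_i$ vanishes.

Peterson's isomorphism $\OO(X_P)\cong qH^*(G/P)[(q_j^P)^{-1}\mid j\in I^P]$, announced in \cite{Pet} and proved in \cite{LS,ChowP}, turns quantum Schubert classes and quantum parameters into functions on $X_P$. We need only to know which functions these are \cite[\S\S9--10]{LS}.
\begin{enumerate}
\item[(P1)] For $P=B$ the quantum Schubert classes are the functions $\si_w$.
\item[(P2)] For each dominant $\la\in Q^\vee$, the monomial $\prod_{j\in I^P}(q^P_j)^{-\ip{\omega_j,\la}}$ is the restriction to $X_P$ of an affine Schubert class. If $\la$ is fixed by $W_P$, this class is $\xi_\la$.
\end{enumerate}
The class in (P2) is called $\xi_{\pi_P(t_{-\la})}$ in \cite{LS}. We write
\[
\pi^P=(q_j^P)_{j\in I^P}:X_P\to(\C^*)^k .
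\]

\section{Main results}\label{s:main}

Define the following subsets of $X(\R)$:
\begin{align*}
X_{>0}&=X\cap U_{>0},& X_{\ge0}&=X\cap U_{\ge0},\\
X^\af_{>0}&=\{x\mid\xi_\mu(x)>0\text{ for all }\mu\},& X^\af_{\ge0}&=\{x\mid\xi_\mu(x)\ge0\text{ for all }\mu\},
\end{align*}
\begin{align*}
X^\MV_{>0}&=\{x\mid [C](x)>0\text{ for all MV cycles }C\},\\
X^\q_{>0}&=\{x\in X_B\mid\si_w(x)>0\text{ for all }w\in W\}.
\end{align*}
Put $X_{P,>0}=X_P\cap X_{\ge0}$, so that $X_{B,>0}=X_{>0}$. The next two statements are Theorems~7.1 and~7.3 of \cite{LR}.

\begin{thm}\label{t:three}
We have $X_{>0}=X^\af_{>0}=X^\MV_{>0}\subseteq X^\q_{>0}$, and $X_{\ge0}=\overline{X_{>0}}=\overline{X^\af_{>0}}=X^\af_{\ge0}$.
\end{thm}

\begin{thm}\label{t:param}\
\begin{enumerate}
\item For each $P$, the map $\pi^P$ sends $X_{P,>0}$ bijectively onto $\R^k_{>0}$.
\item At every point of $X_{P,>0}$, the scheme $X_P$ is smooth and $\pi^P$ is \'etale.
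\item The map $\Delta:X_{\ge0}\to\R^n_{\ge0}$ is a homeomorphism. It takes $X_{P,>0}$ onto the face $\R_{>0}^{I^P}\times\{0\}$, and there it agrees with $\pi^P$ up to an invertible monomial change of coordinates.
\end{enumerate}
\end{thm}

In \cite{LR}, part (3) is stated for the map with components $\xi_{N_i\omega_i^\vee}=\Delta_i^{N_i}$, where $N_i>0$ and $N_i\omega_i^\vee\in Q^\vee$. The two versions are equivalent.

\section{Differentiating the Schubert classes}\label{s:ode}

For $w\in W$ let
\[
D(w)=\{\al\in R_+\mid\ell(wr_\al)=\ell(w)+1-2\height\al^\vee\}.
\]
If $\al\in D(w)$, then $wr_\al$ is shorter than $w$. The set $D(w)$ contains $\al_i$ whenever $\ell(ws_i)<\ell(w)$, so it is nonempty for $w\ne1$.

\begin{prop}\label{p:ode}
The following identities hold in $\OO(X_B)$:
\begin{align}
\partial\si_w&=-\sum_{\al\in D(w)}c_\al\,\Delta^{-\al^\vee}\si_{wr_\al},\label{e:ode}\\
\partial^2\log\Delta_i&=-c_i^2\,\Delta^{-\al_i^\vee}.\label{e:toda}
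\end{align}
\end{prop}

\begin{proof}
Take $\la\in Q^\vee$ with $\ip{\al_i,\la}\ge4$ for all $i$. Then $\la-\al^\vee$ is regular dominant for every $\al\in R_+$. We apply \eqref{e:chev} to $\mu=w\la$. On each string $\mu+\Z\,w\al^\vee$, $\al\in R_+$, only the immediate predecessor of $\mu$ can give a divisor. Put $m=\ip{\al,\la}$. By \eqref{e:string} the predecessor is
\begin{align*}
\mu-m\,w\al^\vee&=wr_\al\la&&\text{if }w\al>0,\\
\mu-(m-1)\,w\al^\vee&=wr_\al(\la-\al^\vee)&&\text{if }w\al<0 .
\end{align*}
By the dimension formula in \eqref{e:fact}, the first gives a divisor exactly when $\ell(wr_\al)=\ell(w)+1$, and the second exactly when $\al\in D(w)$. These two length conditions force $w\al>0$ and $w\al<0$ respectively. Now divide \eqref{e:chev} by $\Delta^\la$ and use \eqref{e:xi}:
\begin{multline*}
\partial\si_w+\si_w\sum_{i\in I}\ip{\al_i,\la}\,\partial\log\Delta_i\\
=\sum_{\substack{\al\in R_+\\ \ell(wr_\al)=\ell(w)+1}}c_\al\ip{\al,\la}\,\si_{wr_\al}
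+\sum_{\al\in D(w)}c_\al\big(\ip{\al,\la}-1\big)\Delta^{-\al^\vee}\si_{wr_\al}.
\end{multline*}
Both sides are affine-linear in $\la$, and they agree on a Zariski dense set of $\la$. Their constant terms give \eqref{e:ode}. For $w=1$ their linear terms give $\partial\log\Delta_i=c_i\si_{s_i}$. Since $D(s_i)=\{\al_i\}$, equation \eqref{e:ode} for $w=s_i$ now gives \eqref{e:toda}.
\end{proof}

\begin{rem}
For general $w$ the linear terms give the quantum Chevalley formula, with $q_i=\Delta^{-\al_i^\vee}$. We do not need it. The system \eqref{e:toda} is the Toda lattice.
\end{rem}

Let $w\ne1$. By \eqref{e:taylor}, $\si_w(x(t))=O(t^{-\ell(w)})$ as $t\to\infty$. So whenever $x(s)\in X_B$ for all $s\ge t$, we can integrate \eqref{e:ode} to get
\begin{equation}\label{e:int}
\si_w(x(t))=\sum_{\al\in D(w)}c_\al\int_t^\infty\big(\Delta^{-\al^\vee}\si_{wr_\al}\big)(x(s))\,ds .
\end{equation}

\section{Proof of Theorem \ref{t:three}}

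Let
\[
\Omega=\{x\in X(\R)\mid x(t)\in X_B\text{ for all }t\ge0\}.
\]
For $x\in\Omega$, the polynomial $\Delta_i(x(t))$ has no root in $[0,\infty)$, and its leading coefficient is positive by \eqref{e:taylor}. Hence $\Delta_i(x(t))>0$ for all $t\ge0$.

\begin{lem}\label{l:TP}
$X_{>0}=\Omega$.
\end{lem}
\begin{proof}
If $x\in X_{>0}$, then $x(t)\in X_{>0}\subseteq X_B$ for all $t\ge0$, by (L2) and (L3). Conversely, let $x\in\Omega$. For $t\ge0$ the conditions $x(t)\in X_{>0}$ and $x(t)\in X_{\ge0}$ are equivalent, so by (L1) they define an open and closed subset of $[0,\infty)$. This subset contains all large $t$, because $t^{-1}\cdot x(t)=(t^{-1}\cdot x)\exp f$ tends to $\exp f\in X_{>0}$. It therefore contains $0$.
\end{proof}

\begin{lem}\label{l:af}
$\Omega\subseteq X^\q_{>0}\cap X^\af_{>0}$.
\end{lem}
\begin{proof}
Let $x\in\Omega$. We have $\si_1=1$. By \eqref{e:int} and induction on $\ell(w)$, we get $\si_w(x(t))>0$ for all $w\in W$ and $t\ge0$. Set $t=0$ and apply \eqref{e:xi}.
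\end{proof}

\begin{lem}\label{l:MV}
$X^\af_{>0}\subseteq X^\MV_{>0}\subseteq\Omega$.
\end{lem}
\begin{proof}
The first inclusion is immediate from (KN).

For the second, let $C$ be an MV cycle of dimension $d>0$, coming from $S_\nu\cap Z_\la$. By (MV1), $\partial[C]=h\cap[C]$ is a positive combination of the classes of the components of $C\setminus S_\nu$, all of dimension $d-1$. The generic point of such a component lies in some $S_\eta\cap Z_\la$ with $\eta<\nu$, and this set has dimension at most $d-1$ by (MV2). So the component is again an MV cycle.

It follows that every $\partial^j\xi_\la$, for $\la$ dominant, is a nonnegative combination of classes of MV cycles. If $x\in X^\MV_{>0}$, then by \eqref{e:taylor} the polynomial $\xi_\la(x(t))=\Delta^\la(x(t))$ has nonnegative coefficients and a positive constant term. Taking $\la$ regular shows that $x\in\Omega$.
\end{proof}

The three lemmas prove the first assertion of Theorem~\ref{t:three}. For the second, note that $X_{\ge0}$ and $X^\af_{\ge0}$ are closed sets containing $X_{>0}=X^\af_{>0}$. It is enough to show that
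\begin{equation}\label{e:enter}
x\in X_{\ge0}\cup X^\af_{\ge0}\quad\Longrightarrow\quad x(t)\in X_{>0}\ \text{ for all }t>0 .
\end{equation}
For $x\in X_{\ge0}$ this follows from (L2) and (L3). For $x\in X^\af_{\ge0}$, equations \eqref{e:taylor} and \eqref{e:chev} show that each polynomial $\xi_\mu(x(t))$ has nonnegative coefficients and a positive leading coefficient. So $x(t)\in X^\af_{>0}$ for $t>0$. \qed

\section{The corner minors determine the point}\label{s:unique}

To treat points and tangent vectors together, let $A$ be either $\R$ or $\R[\ep]/(\ep^2)$. Formulas \eqref{e:taylor}, \eqref{e:ode} and \eqref{e:toda} are algebraic identities, so they also hold for $A$-valued points. The same is then true of \eqref{e:int}.

We first describe the ray near $t=0$. Put $m_i=\height(\omega_i^\vee-w_P\omega_i^\vee)$. This is zero for $i\in I^P$ and positive for $i\in I_P$.

\begin{lem}\label{l:order}
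Let $x\in X_P(A)$. Then $\Delta_i(x(t))=a_it^{m_i}+O(t^{m_i+1})$ with $a_i=a_i(x)$ a unit of $A$, and
\begin{equation}\label{e:lead}
c_i^2\prod_{j\in I}a_j^{-\ip{\al_j,\al_i^\vee}}=m_i\qquad\text{for }i\in I_P .
\end{equation}
\end{lem}
\begin{proof}
In the simply connected cover of $G^\vee$, write $x=u\dot w_P\dot w_0b$ with $u\in U^\vee_+(A)$ and $b\in B^\vee_+(A)$. In $V^{\omega_i^\vee}$, the vector $xv^+$ is a unit times an extremal vector $v$ of weight $-w_P\omega_i^\vee$, plus terms of greater height. Now $x(t)=\exp(tf)\,x$, and $f$ lowers height by one. So the expansion holds, and $a_i$ is a unit provided that $f^{m_i}v\ne0$.

The vector $f^{m_i}v$ lies in the lowest weight space, so only the part $f_P=\sum_{j\in I_P}c_jf_j^\vee$ of $f$ contributes to it. The element $f_P$ belongs to a principal $\mathfrak{sl}_2$ of the Levi subalgebra, with semisimple element $\rho-w_P\rho$. For this $\mathfrak{sl}_2$, the vector $v$ is a highest weight vector of weight $\ip{\rho-w_P\rho,-w_P\omega_i^\vee}=m_i$. Hence $f_P^{m_i}v\neq0$.

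Finally, evaluate \eqref{e:toda} at $x(t)$ for $i\in I_P$. The left side is $-m_it^{-2}+O(t^{-1})$, and comparing lowest terms gives \eqref{e:lead}.
\end{proof}

\begin{prop}\label{p:unique}
Let $x\in X_{P,>0}$.
\begin{enumerate}
\item[(a)] If $y\in X_{P,>0}$ and $\Delta(y)=\Delta(x)$, then $y=x$.
\item[(b)] The differentials $d\Delta_i$, $i\in I^P$, have no common kernel on the Zariski tangent space $T_xX_P$.
\end{enumerate}
\end{prop}
\begin{proof}
In (b) it suffices to consider a real vector in the common kernel. We view it as a point $y\in X_P(\R[\ep]/(\ep^2))$ lying over $x$, and again we must show that $y=x$.

By \eqref{e:enter}, $\Delta_i(x(t))>0$ for $t>0$, and the same holds for $y$ in case (a). Define real functions $\psi_i$ on $(0,\infty)$ by
\[
\frac{\Delta_i(y(t))}{\Delta_i(x(t))}=
\begin{cases}e^{\psi_i(t)}&\text{in case (a)},\\ 1+\ep\,\psi_i(t)&\text{in case (b)},\end{cases}
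\]
and put $\psi=\sum_i\psi_i\,\al_i$.

\emph{The function $\psi$ vanishes at both ends.} By \eqref{e:taylor}, $\psi(t)\to0$ as $t\to\infty$. By Lemma~\ref{l:order}, $\psi(t)$ has a limit $\gamma=\sum\gamma_i\al_i$ as $t\to0$, and $a_i(y)/a_i(x)$ equals $e^{\gamma_i}$ or $1+\ep\gamma_i$. For $i\in I^P$ we have $a_i=\Delta_i$, so $\gamma_i=0$ by hypothesis. For $i\in I_P$, equation \eqref{e:lead} gives $\ip{\gamma,\al_i^\vee}=0$. Thus $\gamma$ lies in the span of the $\al_i$, $i\in I_P$, and is orthogonal to that span. Hence $\gamma=0$.

\emph{The function $(\psi,\psi)$ is convex.} Put $p_i=\ip{\psi,\al_i^\vee}=c_i(\psi,\al_i)$. Subtracting the equations \eqref{e:toda} for $y(t)$ and $x(t)$ gives
\[
\psi_i''=c_i^2\,\Delta^{-\al_i^\vee}(x(t))\;g(p_i),
\]
where $g(p)=1-e^{-p}$ in case (a) and $g(p)=p$ in case (b). In both cases $p\,g(p)\ge0$, so
\[
\tfrac12(\psi,\psi)''=(\psi',\psi')+\sum_{i\in I}c_i\,\Delta^{-\al_i^\vee}(x(t))\;p_i\,g(p_i)\ \ge\ 0 .
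\]

A nonnegative convex function on $(0,\infty)$ that tends to zero at both ends is zero. Therefore $\Delta(y(t))=\Delta(x(t))$ for all $t>0$. By \eqref{e:int} and induction on $\ell(w)$, we get $\si_w(y(t))=\si_w(x(t))$ for all $w$ and all $t>0$. By \eqref{e:xi}, the polynomials $\xi_\mu(y(t))$ and $\xi_\mu(x(t))$ then coincide for every $\mu$. The $\xi_\mu$ span $\OO(X)$, so setting $t=0$ gives $y=x$.
\end{proof}

\section{Proof of Theorem \ref{t:param}}\label{s:last}

\subsection{The map $\Delta$ is a homeomorphism}
The $\Delta_i$ are positive on $X_{>0}=\Omega$, hence nonnegative on its closure $X_{\ge0}$. By \eqref{e:pattern}, two points with the same image lie in the same $X_P$. So $\Delta:X_{\ge0}\to\R^n_{\ge0}$ is injective, by Proposition~\ref{p:unique}(a).

It is also proper. Otherwise there is a sequence $x_r\to\infty$ in $X_{\ge0}$ with $\Delta(x_r)$ bounded. Write $x_r=s_r\cdot y_r$, with $y_r$ on the unit sphere of $X(\R)=\R^n$ and $s_r\to\infty$. The $\Delta_i$ have positive degrees, so a limit point $y\in X_{\ge0}$ of the $y_r$ satisfies $\Delta(y)=0$. But the identity element also maps to $0$, and it is not on the sphere. This contradicts injectivity.

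Thus $\Delta$ is a homeomorphism from $X_{\ge0}$ onto a closed subset of $\R^n_{\ge0}$. In particular $\Delta(X_{>0})=\Delta(X_{\ge0})\cap\R^n_{>0}$ is closed in $\R^n_{>0}$. It is nonempty, and it is open by (L1), Proposition~\ref{p:unique}(b) for $P=B$, and the inverse function theorem. So it is all of $\R^n_{>0}$, and taking closures gives $\Delta(X_{\ge0})=\R^n_{\ge0}$. By \eqref{e:pattern}, $X_{P,>0}$ is the preimage of the face $\R^{I^P}_{>0}\times\{0\}$.

\subsection{Proof of (1) and (3)}
By (P2), each $q_j^P$ is a quotient of two affine Schubert classes that are invertible on $X_P$. Since $X_{\ge0}=X^\af_{\ge0}$, it is positive on $X_{P,>0}$. Choose $N>0$ with $N\omega_i^\vee\in Q^\vee$ for all $i$. Applying (P2) to $\la=N\omega_i^\vee$ gives, in $\OO(X_P)$,
\begin{equation}\label{e:monomial}
\Delta_i^N=\prod_{j\in I^P}(q_j^P)^{-N\ip{\omega_j,\omega_i^\vee}}\qquad(i\in I^P).
\end{equation}
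The matrix with entries $\ip{\omega_j,\omega_i^\vee}=c_i(\omega_j,\omega_i)$, for $i,j\in I^P$, is invertible, being a positive diagonal matrix times a Gram matrix. So on $X_{P,>0}$ the vectors $(\log\Delta_i)_{i\in I^P}$ and $(\log q_j^P)_{j\in I^P}$ differ by an invertible linear map. This completes the proof of (3). It also shows that $\pi^P:X_{P,>0}\to\R^k_{>0}$ is a homeomorphism, which proves (1).

\subsection{Proof of (2)}
Let $x\in X_{P,>0}$. By \eqref{e:monomial} and Proposition~\ref{p:unique}(b), $d\pi^P$ is injective on $T_xX_P$, so $\dim T_xX_P\le k$. On the other hand, the image under $\pi^P$ of any Zariski neighbourhood of $x$ in $X_P$ contains a nonempty open subset of $\R^k_{>0}$, and so is Zariski dense in $(\C^*)^k$. Hence $\dim_xX_P\ge k$. It follows that $X_P$ is smooth of dimension $k$ at $x$ and that $d\pi^P$ is an isomorphism there. Thus $\pi^P$ is \'etale at $x$. \qed

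\end{document}
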